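\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\numberwithin{equation}{section}
\renewcommand{\qedsymbol}{\textit{Q.E.D.}}
\def\RR{\mathbb R}
\def\cH{\mathcal H}
\def\cK{\mathcal K}
\def\UU{\mathbf U}
\def\xx{\mathbf x}
\def\ww{\mathsf w}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Ric}{Ric}

\begin{document}

\title{Nonlinear Dynamics in $AdS^5$ with Gravity on the Boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the local Cauchy problem for the 5-dimensional Einstein vacuum equations with negative cosmological constant, when the metric of the conformal boundary is itself an unknown. This metric obeys the 4-dimensional semiclassical Einstein equation whose source is the holographic stress tensor. We assume no symmetry, smallness or analyticity, and the coupling constants are arbitrary except that the coefficient of $R^2$ is not zero. Smooth data have a development if and only if they satisfy the constraints and an explicit compatibility condition at infinity, and the development is unique up to isometry. For the tensor modes on the Poincar\'e patch, the linearized boundary condition is the super-singular condition of Bachelot.
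\end{abstract}

\maketitle

\section{Introduction}

The Anti-de Sitter space-time $AdS^5$ is the model solution of the 5-dimensional Einstein equations
\begin{equation}
E:=\Ric(g)+4g=0. \label{ein}
\end{equation}
Its Poincar\'e patch, $g=z^{-2}(-dt^2+d\xx^2+dz^2)$, $z>0$, has a time-like conformal boundary $\{z=0\}$, and the evolution of the gravitational field depends on what is required there. For the tensor modes, which solve $\Box_gu=0$, the finiteness of the usual energy leaves only the Dirichlet condition \cite{IW}. Bachelot \cite{Ba} found other dynamics by admitting the non-normalizable waves
$$u=\phi_2+\phi_1z^2+\phi_0z^4\log z+\phi_{-1}z^4+o(z^4).$$
He proved that, for a large set of constants $\alpha_j$, the Cauchy problem is well posed with the condition
\begin{equation}
\phi_{-1}+\alpha_0\phi_0+\alpha_1\phi_1+\alpha_2\phi_2=0, \label{bach}
\end{equation}
and he asked which boundary condition is the true one. A true condition must at least make sense for the nonlinear equations (\ref{ein}). This raises two questions.

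\medskip
{\it (i) Does (\ref{bach}) come from a covariant nonlinear condition?} It does, and the condition is well known in physics. Put $\rho=z^2$. Given a metric $h$ in its conformal infinity, a solution of (\ref{ein}) has the Fefferman--Graham form \cite{FG}
\begin{equation}
g=\frac{d\rho^2}{4\rho^2}+\frac{h_\rho}{\rho},\qquad h_\rho=h-\rho\,p+\rho^2(h_2+b\log\rho)+\cdots. \label{fg}
\end{equation}
Here $p$ is the Schouten tensor $P=\frac12(\Ric(h)-Jh)$, where $J=\tr P=R(h)/6$, and $b$ is a constant multiple of the Bach tensor of $h$. Up to a constant factor, the holographic stress tensor \cite{HSS} is
\begin{equation}
T=h_2-\tfrac12p^2+\tfrac14(\tr p)\,p+\tfrac18\left(|p|^2-(\tr p)^2\right)h. \label{T}
\end{equation}
It is divergence free, and its trace is the conformal anomaly $\frac14(|P|^2-J^2)$. We regard $h$ as an unknown and we impose
\begin{equation}
T+2\alpha_0b-\alpha_1(P-Jh)+\alpha_2h+\beta\left(\nabla^2J-(\Box_hJ)h-2JP+\tfrac12J^2h\right)=0. \label{bc}
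\end{equation}
The tensor $2(P-Jh)$ is the Einstein tensor of $h$, and the terms in $\alpha_0$ and $\beta$ are variations of $\int|W|^2$ and $\int R^2$. So (\ref{bc}) is the semiclassical Einstein equation for a holographic conformal field theory, with its four renormalization constants \cite{HHR}, \cite{CM}. Its trace is
\begin{equation}
3\beta\,\Box_hJ=\tfrac14(|P|^2-J^2)+3\alpha_1J+4\alpha_2. \label{trace}
\end{equation}
When $\alpha_2=0$, the Poincar\'e patch with the Minkowski metric $h$ is a solution. For a transverse trace-free perturbation $u$ of $h_\rho$ we have to first order $T=\phi_{-1}$, $2b=\phi_0$, $P=-\phi_1$, $J=0$, and (\ref{bc}) becomes (\ref{bach}).

\medskip
{\it (ii) Do (\ref{ein}) and (\ref{bc}) define a dynamics?} This is the subject of the paper. In four bulk dimensions, the initial-boundary value problem was solved by Friedrich \cite{Fr}, and Sou\^etre \cite{So} added geometric conditions of Neumann and Robin type (see also \cite{WW}). These works rest on the conformal field equations, which are regular at the boundary. This tool is not available in dimension five, where the metric contains logarithms, and the higher dimensional case is listed as open in \cite{So}. Enciso and Kamran \cite{EK} treat every dimension, with a prescribed conformal infinity. Equation (\ref{bc}) has been studied at the linear level \cite{HHR}, \cite{CM}, \cite{GKNN}, and related models have been evolved numerically under symmetry assumptions \cite{ESMC}. For the semiclassical equation with free quantum fields, we refer to \cite{JKMS} for the conjectures, to \cite{MPS} for cosmological solutions, and to \cite{GMMPS} for perturbations of the Minkowski space-time. We know of no published solution of the nonlinear Cauchy problem in dimension five, without symmetry, in which the boundary metric is free.

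\medskip
The proof starts from the choice of coordinates with $\Box_gx^a=0$ and $\Box_g\log z=-4$. In this gauge, and in the variable $\rho$, equations (\ref{ein}) have no singular coefficient at all. They form a quasilinear system for the operators
$$L_k=4\rho\partial_\rho^2+4(1-k)\partial_\rho+\Box+\cdots,\qquad k=1,2.$$
The derivative $\partial_\rho$ changes $L_k$ into $L_{k-1}$, and $L_0$ is the wave operator on $\RR^{1+3}\times\RR^2$ acting on the functions that are radial in $\RR^2$. After two differentiations, the super-singular condition thus becomes an ordinary point interaction in the plane. The trace (\ref{trace}) is handled by extending the conformal factor and $J$ into the bulk with the operator $L_1$, which restricts on $\rho=0$ to the wave operator. Finally the trace and the divergence of (\ref{bc}) show that the error in the gauge satisfies the same point interaction, so that it vanishes.

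Several ingredients are borrowed. Wave coordinates go back to Choquet-Bruhat \cite{CB}, and twisted energies to Breitenlohner and Freedman \cite{BF} and Warnick \cite{Wa}. Noakes \cite{No} takes the curvature as an independent unknown in quadratic gravity. Kami\'nski \cite{Ka} treats the Taylor coefficients in $\rho$ of the ambient metric as the unknowns of a hyperbolic system on the boundary; our use of the derivatives in $\rho$ is an analogue in the bulk.

\medskip
Our main result is Theorem \ref{main}. Let $\alpha_0,\alpha_1,\alpha_2$ be arbitrary and $\beta\neq0$. The Cauchy data are the first and second fundamental forms of a space-like hypersurface $\Sigma$, together with $h$ and its first three time derivatives on $\partial\Sigma$. They are called compatible if they satisfy the constraint equations and agree to infinite order at $\partial\Sigma$ with a formal series (\ref{fg}) that solves (\ref{ein}) and (\ref{bc}). {\it Smooth data are induced by a solution of (\ref{ein}), (\ref{bc}) near $\Sigma$ if and only if they are compatible, and this solution is unique up to isometry.}

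\section{Super-singular perturbations of quasilinear wave equations}

We use coordinates $x=(x^a)=(t,\xx)\in\RR^4$ and $\rho\geq0$, and we put $r=\frac12\log\rho$, $(y^\mu)=(x^a,r)$. Thus $\partial_r=2\rho\partial_\rho$. A prime denotes $\partial_\rho$, and $\partial^I$ is a product of $|I|$ derivatives $\partial_\mu$. We introduce the spaces
$$\cH^0:=\{u;\ \forall I,\ \partial^Iu\in L^2_{loc}(\{\rho\geq0\},dx\,d\rho)\},\qquad \cH^k:=\{u;\ \partial_\rho^iu\in\cH^0,\ i\leq k\},$$
and $\cH^3_{\log}:=\cH^3+\rho^2\log\rho\;C^\infty$. The Sobolev and Hardy inequalities give the following facts.

\smallskip
(a) If $u\in\cH^0$, then $u$ is smooth for $\rho>0$ and $\sqrt\rho\,u\to0$ as $\rho\to0$. The elements of $\cH^1$ are continuous and have a smooth trace $u|_0$ on $\rho=0$. The spaces $\cH^k$, $k\geq1$, and $\cH^3_{\log}$ are algebras stable under smooth functions, and $\cH^1\cH^0\subset\cH^0$.

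(b) $\rho\cH^k=\{u\in\cH^{k+1};\ u|_0=0\}$, so that $\cH^k=C^\infty+\rho^k\cH^0$. The integral $\int_0^\rho$ maps $\rho^n\cH^0$ into $\rho^{n+1}\cH^0$ for $n\geq0$.

(c) If $u$ and $(\rho u')'$ belong to $\cH^0$, then $u=\ell(x)\log\rho+u_*$ with $\ell$ smooth and $u_*\in\cH^1$.

\smallskip
Given a smooth function $c(x)$, the point interaction is the condition $u_*|_0=c\,\ell$, that is to say
$$u\in\cK_c:=(\log\rho+c)\,C^\infty+\rho\cH^0.$$

We work near the origin, in the future of a paraboloid:
\begin{equation}
\Gamma:=\{t\geq\psi(\xx,\rho)\},\quad\Sigma:=\{t=\psi\},\quad\psi\in\cH^3,\quad\psi=|\xx|^2+\rho+O(\rho^2). \label{par}
\end{equation}
A function is {\it flat} if it vanishes to infinite order on $\Sigma$ (on $\Sigma\cap\{\rho=0\}$ if it is defined on the boundary). Multiplying a flat function by $\mathbf 1_\Gamma$ preserves $\cH^k$, $k\leq3$, and $\cH^3_{\log}$, as one sees by taking $t-\psi$ as a coordinate. We fix a small $\delta>0$ and put $\Omega_\tau=\{-\delta\leq t\leq\tau,\ |\xx|\leq\delta,\ \rho\leq\delta\}$ for $0\leq\tau\leq\tau_0$. The functions are defined on $\Omega_{\tau_0}$, and a subscript $\Gamma$ means that they are supported in $\Gamma$. This support shrinks to the origin with $\tau_0$, which is always small. The norms
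$$\|u\|_m:=\sum_{|I|\leq m}\|\partial^Iu\|_{L^2(\Omega_\tau)},\quad \|u\|_{k,m}:=\sum_{i\leq k}\|\partial_\rho^iu\|_{m-i},\quad\langle u\rangle_m:=\|u\|_m+\|u'\|_m$$
are functions of $\tau$. The Sobolev embeddings in $x$ and in $\rho$ give
\begin{equation}
\|uv\|_0\leq C\min\left(\langle u\rangle_3\|v\|_0,\ \langle u\rangle_0\|v\|_3\right). \label{prod}
\end{equation}
Hence $\|fu\|_m\leq C_f\|u\|_{1,m+1}$ for $f\in\cH^0$, and the multiplication by $f\in\cH^k$ is bounded for $\|\cdot\|_{k,m}$, $k=1,2$. We also have $\|\rho u\|_{k+1,m}\leq C\|u\|_{k,m}$.

For two functions of $\tau$ we write
$$n_1\preceq n_2\quad\text{if}\quad n_1(\tau)^2\leq C\int_0^\tau n_2(\tau')^2d\tau'.$$
By the Gronwall lemma, $n_1\preceq n_1+n_2$ implies $n_1\preceq n_2$. If $n_{i+1}\preceq n_i$ with a fixed constant, then $\sum n_i$ converges. If $u$ is supported in $\Gamma$, then $\|u\|_m\preceq\|\partial_tu\|_m$.

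Let $U^{\mu\nu}\in\cH^2$ be a symmetric matrix with blocks $H^{ab}=U^{ab}$, $A^a=U^{ar}$, $\varphi=U^{rr}$, such that $H=\mathrm{diag}(-1,1,1,1)$ at the origin. We put
\begin{equation}
Q:=U^{\mu\nu}\partial_\mu\partial_\nu,\qquad L_k:=4\rho\partial_\rho^2+4(1-k)\partial_\rho+Q. \label{Lk}
\end{equation}
In the next two statements $\cK$ is either $\cH^1$ or $\cK_c$, and $\tau_0$ depends only on bounds for $U$, $c$ and their first derivatives.

\begin{Lemma}\label{base}
Let $L=L_0+Y^\mu\partial_\mu$ with $Y^\mu\in\cH^1$. For every $f\in\cH^0_\Gamma$ there is a unique $u\in\cK_\Gamma$ such that $Lu=f$, and $\|u\|_m\preceq\|f\|_{m-1}$ for all $m\geq1$. Moreover, if $u\in\cH^0_\Gamma$ and $(L+4\partial_\rho)u=0$, then $u=0$.
\end{Lemma}

\begin{proof}[Proof of Lemma \ref{base}]
The change of variable $\rho\mapsto e^c\rho$ preserves the spaces $\cH^k$ and, up to a positive factor, the form of $L$. So we may assume $c=0$. In the cases $\cK=\cH^1$, $\cK=\cK_0$, and in the case of the last assertion, we take respectively
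$$(\ww,v)=(1,u),\qquad(\log^2\rho,\ u/\log\rho),\qquad(\rho,u).$$
The equation becomes
$$\mathcal Pv:=4\ww^{-1}(\rho\ww v')'+Q_1v=\tilde f,$$
where $Q_1-Q$ is of first order in the $\partial_\mu$, and all the derivatives $\partial^I$ of its coefficients are bounded. Let $|\cdot|_m$ be the norm $\|\cdot\|_m$ taken with the measure $\ww\,dx\,d\rho$. In the first two cases $|v|_m$ and $|\tilde f|_m$ are equivalent to $\|u\|_m$ and $\|f\|_m$, and by (c) the condition $u\in\cK$ means that $\rho\ww v'\to0$. In the third case this limit is automatic. Integrating the equation from $\rho=0$, we get $\rho\ww v'=O(\sqrt{\rho\ww})$. Since $\sqrt{\rho\ww}\,\partial_tv\to0$, the flux $\rho\ww v'\partial_tv$ vanishes at $\rho=0$.

We multiply the equation by $-2\ww\partial_tv$ and integrate by parts, noting that $\partial_r\ww/\ww$ is bounded. The energy density
$$4\rho v'^2+U^{\mu\nu}\partial_\mu v\,\partial_\nu v-2U^{0\mu}\partial_\mu v\,\partial_tv$$
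is equivalent to $\rho v'^2+|\partial_xv|^2$ near the origin. Therefore $|v|_1\preceq|\mathcal Pv|_0$, which proves the two assertions of uniqueness.

The same estimate applies to $\partial_x^Iv$, which satisfies the same boundary condition. To recover the other derivatives, we note that the equation expresses $(1+\rho\varphi)\partial_r^2v$ as $\rho\mathcal Pv$ plus terms that contain $\partial_r$ at most once. By induction on the number of $\partial_r$,
$$|v|_m\leq C\Big(\sum_{|I|\leq m-1}|\partial_x^Iv|_1+|\mathcal Pv|_{m-2}+|v|_{m-1}+\sum_{|I|\leq m-2}|[\partial^I,Q_1]v|_0\Big).$$
Using $|\cdot|_0\preceq|\partial_t\cdot|_0$ for the last three terms, we obtain
\begin{equation}
|v|_m\preceq|\mathcal Pv|_{m-1}+|v|_m+\sum_{|I|\leq m-1}|[\partial^I,Q_1]v|_0. \label{high}
\end{equation}
The constant depends only on $m$ and on bounds for the coefficients and their first derivatives $\partial_\mu$. The commutators are bounded by $C|v|_m$, and the estimate of the lemma follows.

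For the existence, we replace $A$ by $\chi(\rho/\epsilon)A$, where $\chi=0$ on $[0,2]$ and $\chi=1$ on $[3,\infty[$. We solve the equation in $\rho\geq\epsilon$ with $v'=0$ on $\rho=\epsilon$. This is a classical Neumann problem for a wave equation with smooth coefficients \cite{Ik}, and its solution is supported in $\Gamma$ because $\Sigma$ is space-like. The previous estimates, and the bound $\rho\ww v'=O(\sqrt{\rho\ww})$, are uniform in $\epsilon$. A subsequence converges to the desired solution.
\end{proof}

For $k=2$, the next result treats Bachelot's type of boundary condition with variable coefficients.

\begin{Proposition}\label{lin}
Let $k\in\{0,1,2\}$, $f\in\cH^k_\Gamma$, $\phi\in\cH^1_\Gamma$. There is a unique $u\in\cH^k_\Gamma$ such that
$$L_ku=f,\qquad\partial_\rho^ku-\phi\in\cK.$$
For $m\geq k+1$ it satisfies
\begin{equation}
\|u\|_{k,m}\preceq\|f\|_{k,m-1}+\|L_0\phi\|_{m-k-1}. \label{est}
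\end{equation}
\end{Proposition}

\begin{proof}[Proof of Proposition \ref{lin}]
Since $\partial_\rho\partial_r=(\partial_r+2)\partial_\rho$, we have
\begin{equation}
(L_ku)'=L_{k-1}u'+Q'u+Yu', \label{com}
\end{equation}
where $Q':=(U^{\mu\nu})'\partial_\mu\partial_\nu$ and $Y:=4U^{r\mu}\partial_\mu+4\varphi$. Moreover $L_k=L_0-4k\partial_\rho$. Hence for $0\leq i\leq k$,
\begin{equation}
\|L_0\partial_\rho^iu\|_{m-i-1}\leq C\left(\|L_ku\|_{k,m-1}+\|u\|_{k,m}\right). \label{L0}
\end{equation}
The only unbounded coefficient occurs for $i=2$, and $\|U''\partial_\mu\partial_\nu u\|_{m-3}\leq C\|u\|_{1,m}$. We apply Lemma \ref{base} to $\partial_\rho^iu\in\cH^1$ for $i<k$, to $\phi\in\cH^1$, and to $\partial_\rho^ku-\phi\in\cK$. This gives (\ref{est}) and the uniqueness.

The existence is clear for $k=0$. Assuming it for $k-1$, we solve the system
\begin{align*}
L_{k-1}u&=f+4v,&&\partial_\rho^{k-1}u\in\cH^1,\\
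L_{k-1}v&=f'-Q'u-Yv,&&\partial_\rho^{k-1}v-\phi\in\cK,
\end{align*}
by iteration. By (\ref{est}), the iterates converge in all the norms $\|u\|_{k-1,m}+\|v\|_{k-1,m-1}$. The boundary conditions pass to the limit by the equations and (c). Now (\ref{com}) shows that $u'-v\in\cH^{k-1}_\Gamma$ solves $(L_{k-2}+Y)(u'-v)=0$. Lemma \ref{base}, whose proof is not affected by the term of order zero, gives $v=u'$; we use its first part if $k=2$ and its last assertion if $k=1$. Thus $L_ku=f$.
\end{proof}

We turn to the nonlinear problem. The unknown is $\UU=(H,B)$, where the vector $B$ consists of $A$, $\varphi$, a function $\sigma$, and possibly other components. We say that $\UU$ is {\it regular} if $H\in\cH^3_{\log}$ and $B\in\cH^2$. We put $D\UU=(\partial_x\UU,\UU')$ and consider
\begin{equation}
\begin{gathered}
L_2H=F_2(\rho,\UU,D\UU),\qquad L_1B=F_1(\rho,\UU,D\UU)+e,\\
H''-\left(a(\UU)\,\partial_xD\UU+F_0(\UU,D\UU)\right)\big|_0\in\cK_c,\qquad c=2\sigma|_0+c_0.
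\end{gathered}\label{sys}
\end{equation}
Here $L_k$ is built on the unknown, $a$ and the $F_j$ are smooth, $c_0$ is a constant, and $e\in\cH^1$ is given. We assume:

\smallskip
{\bf(S)} {\it At $\rho=0$, $F_1$ does not depend on $B'$, and $F_2$ depends only on $\UU$ and $\partial_xH$.}

\begin{Theorem}\label{quasi}
Let $\mathring\UU$ be regular and satisfy (\ref{sys}) up to flat errors. For $\tau_0$ small, there is a unique regular $\UU$ that equals $\mathring\UU$ outside $\Gamma$ and solves (\ref{sys}) in $\Gamma$. For fixed $\Gamma$, the time $\tau_0$ depends on finitely many seminorms of $(\mathring\UU,e)$, and $\UU$ depends continuously on $(\mathring\UU,e)$. The same holds if $H,A,\varphi$ are given regular functions and we impose only the equations for the other components of $B$.
\end{Theorem}

\begin{proof}[Proof of Theorem \ref{quasi}]
We write $\UU=\mathring\UU+u$ and $u=(u_{(2)},u_{(1)})$, according to $\UU=(H,B)$. We look for a fixed point of the map $v\mapsto u$ defined by
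\begin{equation}
L_k^vu_{(k)}=f_k(v),\qquad u_{(2)}''-a^v\partial_xDu-\phi(v)\in\cK_{c^v}. \label{fix}
\end{equation}
The superscript means that the coefficients are evaluated at $\mathbf V=\mathring\UU+v$, with $a^v=a(\mathbf V)|_0$, and
\begin{align*}
f_k(v)&=F_k(\rho,\mathbf V,D\mathbf V)-F_k(\rho,\mathring\UU,D\mathring\UU)-v^{\mu\nu}\partial_\mu\partial_\nu\mathring\UU_{(k)}+f_k(0),\\
\phi(v)&=\Phi(x,\mathbf V,D\mathbf V)-\Phi(x,\mathring\UU,D\mathring\UU)+\phi(0).
\end{align*}
Here $\Phi=F_0+a\cdot(\partial_xD\mathring\UU)|_0+2\sigma\mathring\ell$, where $\mathring\ell$ is the coefficient of $\log\rho$ in $\mathring H''$. The terms $f_k(0)$ and $\phi(0)$ are given by the flat errors, multiplied by $-\mathbf 1_\Gamma$; the boundary error is extended as a smooth function of $(t-2\rho,\xx)$. Since $L_2\cH^3_{\log}\subset\cH^2$, we have $f_k(0)\in\cH^k_\Gamma$.

\smallskip
{\it The sources.} We introduce the norms
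$$[w]_m:=\|w\|_m+\|w'\|_{m-2}+\|\rho w''\|_{m-2},$$
$$N_s(u):=\|u\|_s+[u']_{s-1}+\|u_{(2)}''\|_{s-2}.$$
Let $s\geq20$. Until (\ref{tame}), the constants depend on $v$ only through $N_{s-1}(v)(\tau_0)$. By (\ref{prod}) and the Leibniz formula,
\begin{equation}
\|fw\|_m\leq C\left(\langle f\rangle_m\|w\|_{m-1}+\langle f\rangle_{m-1}\|w\|_m\right),\qquad m\geq8. \label{mos}
\end{equation}
With the chain rule, this shows that each of the norms $\|\cdot\|_{1,m}$, $\|\cdot\|_{2,m}$, $[\cdot]_m$ of a smooth function $G(w)$ is bounded by an affine function of the same norm of $w$, with coefficients that depend on this norm at order $m-1$. For the last norm, we use $\rho\,G(w)''=G_w\rho w''+G_{ww}(\rho w',w')$ and $\langle\rho w'\rangle_{m-2}\leq C[w]_m$. Now by (S),
\begin{align*}
F_2&=G_2(\mathbf V,\partial_x\mathbf V_{(2)})+\rho\,\tilde G_2(\rho,\mathbf V,D\mathbf V),\\
F_1&=G_1(\mathbf V,\partial_x\mathbf V,\mathbf V_{(2)}')+\rho\,\tilde G_1(\rho,\mathbf V,D\mathbf V).
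\end{align*}
The quantity $1+N_s(v)$ controls the arguments of $G_k$ in $\|\cdot\|_{k,s-1}$, and those of $\tilde G_k$ and $\Phi$ in $[\cdot]_{s-1}$. Since $\|\rho w\|_{2,m}\leq C[w]_m$, we get
\begin{equation}
\|f_2(v)\|_{2,s-1}+\|f_1(v)\|_{1,s-1}+[\phi(v)]_{s-1}\leq C(1+N_s(v)). \label{sour}
\end{equation}

{\it The linear problem.} Since $a^v$ does not depend on $\rho$, (\ref{L0}) gives, for fixed $v$,
\begin{equation}
\|L_0^v(a^v\partial_xDu)\|_{s-3}\leq C_v\sum_k\left(\|L_k^vu_{(k)}\|_{k,s-1}+\|u_{(k)}\|_{k,s}\right). \label{lift}
\end{equation}
So (\ref{fix}) is solved by Proposition \ref{lin}, with $\cK=\cH^1$ for $u_{(1)}$, and an iteration on the term $a^v\partial_xDu$. The solution is regular. It is important that this term contains $u$ and not $v$: this is why no derivative is lost.

We now follow the dependence on $v$ in (\ref{est}), (\ref{L0}), (\ref{lift}). Inequality (\ref{high}) is used for $\partial_\rho^iu$ at order $s-i$, and the products are estimated by (\ref{prod}) as in (\ref{mos}). The matrix $U$ enters through $\langle U\rangle_{s-1}$ and $\|U''\|_{s-3}$. The functions $a^v$ and $c^v$ enter through at most $s-1$ derivatives in $L^2$. All these quantities are bounded by $C(1+N_s(v))$, and when they carry the maximal number of derivatives, the other factor is bounded by $C(1+N_{s-1}(u))$. The change of variable $\rho\mapsto e^c\rho$ is needed only at order $s-2$, so its effect on the norms is controlled by $N_{s-1}(v)$. We have $\|L_0^v\phi\|_{s-3}\leq C[\phi]_{s-1}$. Finally, the Hardy inequality gives
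$$[u']_{s-1}\leq C\left(\|u'\|_{s-1}+\|L_0^vu'\|_{s-3}\right),\qquad\|L_0^vu'\|_{s-3}\preceq\|L_0^vu'\|_{s-2}.$$
Altogether,
\begin{equation}
N_s(u)\preceq N_s(u)+(1+N_s(v))(1+N_{s-1}(u)). \label{tame}
\end{equation}

{\it The iteration.} Let $u_0=0$, and let $u_{n+1}$ solve (\ref{fix}) with $v=u_n$. If $N_{20}(u_n)\leq1$, then (\ref{tame}) gives $N_{20}(u_{n+1})^2\leq C\tau_0$. We fix $\tau_0$ so that this is at most $1$. If the sequence is bounded for $N_{s-1}$, then $N_s(u_{n+1})\preceq1+N_s(u_n)$, so it is bounded for $N_s$ on the same time interval. By the equation, $(\rho u_{n,(2)}''')'$ is then bounded in $\cH^0$. So the coefficient $\ell_n$ of $\log\rho$ in $u_{n,(2)}''$ is bounded in $C^\infty$.

Put $\UU_n=\mathring\UU+u_n$. The difference $w_n=u_{n+1}-u_n$ solves (\ref{fix}) with the coefficients given by $u_n$, and with $f_k$ and $\phi$ replaced by
$$f_k(u_n)-f_k(u_{n-1})-w_{n-1}^{\mu\nu}\partial_\mu\partial_\nu u_{n,(k)},$$
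$$\phi(u_n)-\phi(u_{n-1})+\left(a(\UU_n)-a(\UU_{n-1})\right)(\partial_xDu_n)|_0+2(\sigma_n-\sigma_{n-1})\ell_n.$$
In the norms of (\ref{sour}), these functions are bounded by $CN_s(w_{n-1})$. Hence $N_s(w_n)\preceq N_s(w_{n-1})$ for all $s$, and $u_n$ converges to a regular solution. The same estimate of differences gives the uniqueness and the continuity. For the last assertion, we omit the equations and the boundary condition that concern $H,A,\varphi$.
\end{proof}

\section{The Einstein equations as a super-singular system}

Let $M$ be a 5-dimensional manifold with boundary. We say that $(g,h)$ is an {\it admissible pair} if $g$ is a smooth Lorentzian metric in the interior, $h$ is a smooth Lorentzian metric on $\partial M$, and in local coordinates near $\partial M=\{\rho=0\}$,
\begin{equation}
g^{\mu\nu}=\delta^\mu_r\delta^\nu_r+\rho\,U^{\mu\nu},\qquad H\in\cH^3_{\log},\quad A,\varphi\in\cH^2,\qquad h=e^{2\sigma}(H|_0)^{-1}, \label{adm}
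\end{equation}
for some $\sigma(x)$. The metrics with a Fefferman--Graham expansion are of this type. A diffeomorphism is {\it admissible} if it is smooth in the interior, restricts to a diffeomorphism of the boundary, and is locally given by $\tilde x\in\cH^3$, $\tilde r=r+\omega$, $\omega\in\cH^3$. By the chain rule, these maps preserve $\cH^k$, $k\leq3$, and $\cH^3_{\log}$, and their inverses are admissible. They preserve the admissible pairs, because
\begin{equation}
\begin{aligned}
e^{2\omega}\tilde H^{ab}&=U(d\tilde x^a,d\tilde x^b)+4\rho\,(\tilde x^a)'(\tilde x^b)',\\
e^{2\omega}\tilde A^a&=U(d\tilde x^a,d\tilde r)+2(1+2\rho\omega')(\tilde x^a)',\\
e^{2\omega}\tilde\varphi&=U(d\tilde r,d\tilde r)+4\omega'+4\rho\omega'^2.
\end{aligned}\label{chg}
\end{equation}

The coordinates are {\it normal} if $\sigma=0$ and $A,\varphi\in\rho^2\cH^0$. Then $h_\rho:=(\rho g_{ab})$ has the expansion in (\ref{fg}) with a remainder in $\rho^3\cH^0$. This defines $p,h_2,b$, and $T$ by (\ref{T}), whether or not $g$ is Einstein.

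\begin{Lemma}\label{normal}
Normal coordinates can be reached by a smooth change of coordinates, and $p,h_2,b$ are tensors on $\partial M$ that depend only on $(g,h)$. In arbitrary coordinates, put $\theta=d\sigma$, $W=(U,\sigma,\theta)$, and let $H_2$, $H_\ell$ be the coefficients of $\rho^2$, $\rho^2\log\rho$ in $H$. Then $p$ is a smooth function of the traces of $W,\partial_xW,H'$, and
$$b^{ab}=-e^{-6\sigma}H_\ell^{ab},$$
$$h_2^{ab}=-e^{-6\sigma}(H_2-2\sigma H_\ell)^{ab}+\left(a(W)\partial_xDW+F(W,DW)\right)^{ab}\big|_0,$$
where $a$ and $F$ are universal smooth functions.
\end{Lemma}

\begin{proof}[Proof of Lemma \ref{normal}]
The substitution $\tilde r=r+\sigma(x)$ replaces $\sigma$ by $0$, $(H,A,\varphi)$ by $e^{-2\sigma}(H,\,A+H\theta,\,\varphi+2A\cdot\theta+H(\theta,\theta))$, and $(H_2,H_\ell)$ by $e^{-6\sigma}(H_2-2\sigma H_\ell,H_\ell)$. So we may assume $\sigma=0$. We take $\tilde x=x+\rho\xi_1+\rho^2\xi_2$ and $\omega=\rho\omega_1+\rho^2\omega_2$. By (\ref{chg}), the conditions $\tilde A,\tilde\varphi\in\rho^2\cH^0$ determine $\xi_1=-A|_0/2$, $\omega_1=-\varphi|_0/4$, and then $\xi_2,\omega_2$. The same computation shows that a change between two normal systems that fixes the boundary is the identity modulo $\rho^3\cH^0$, so it preserves $p,h_2,b$. The changes of $x$ alone act tensorially.

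Give the order $|I|+i$ to $\partial_x^I\partial_\rho^iU|_0$, and add the orders in a product. Then $\xi_i,\omega_i$ are polynomials of order at most $i-1$. We insert them in (\ref{chg}) and expand $\tilde H$ in the variables $(\tilde x,\tilde\rho)$. For $i=1,2$, the coefficient of $\tilde\rho^i$ is that of $\rho^i$ in $H$, plus a polynomial of order at most $i$ in the coefficients of the lower powers of $\rho$ in $U$. The logarithmic coefficient is unchanged. It remains to invert $\tilde H$.
\end{proof}

In normal coordinates, we put $S:=h_\rho^{-1}h_\rho'$ and $\mathcal M:=\dv S-d\tr S$, the divergence being that of $h_\rho$. The level sets of $r$ have the lapse $1+\rho^3\cH^0$ and the shape operator $-\mathrm{Id}+\rho S+\rho^3\cH^0$. The equations of Riccati, Codazzi and Gauss give
\begin{align}
E^{rr}&=-\rho^2(2\tr S'+\tr S^2)+\rho^3\cH^0,\label{Err}\\
E^r{}_a&=\rho\,\mathcal M_a+\rho^3\cH^0,\label{Era}\\
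h_\rho^{-1}(E_{ab})&=h_\rho^{-1}\Ric(h_\rho)+2S+(\tr S)\mathrm{Id}-\rho(2S'+S\tr S)+\rho^2\cH^0.\label{Eab}
\end{align}
The remainders are $O(\rho^\infty)$ when $A$ and $\varphi$ are. Modulo $\rho\cH^0$ we have
\begin{equation}
S=-p,\qquad S'=2h_2-p^2+(2\log\rho+3)b. \label{S}
\end{equation}
In particular $E=0$ implies
\begin{equation}
p=P,\qquad\tr b=0,\qquad\tr h_2=\tfrac14|p|^2, \label{shell}
\end{equation}
and these identities hold up to flat errors when $E$ is flat.

\medskip
We return to arbitrary coordinates and define the {\it gauge vector} $\zeta=\zeta^\mu\partial_\mu$ by
\begin{equation}
\zeta^\mu:=\rho^{-1}(\Box_gy^\mu+4\delta^\mu_r),\qquad\text{so that}\qquad\Box_g=\rho\,(L_2+\zeta^\mu\partial_\mu). \label{zeta}
\end{equation}
The matrix $\bar g_{\mu\nu}:=\rho g_{\mu\nu}$ is a smooth function of $(\rho,U)$, with
\begin{equation}
(\bar g_{ab})=H^{-1}+O(\rho),\qquad\bar g_{ar}=O(\rho),\qquad\bar g_{rr}=\rho+O(\rho^2). \label{gbar}
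\end{equation}
We denote by $\Tr$ and $\langle\cdot,\cdot\rangle$ the trace and the product of contravariant 2-tensors for $\bar g$. We put $X^\mu:=\rho^{-1}g^{\mu\lambda}\partial_\lambda=2\delta^\mu_r\partial_\rho+U^{\mu\lambda}\partial_\lambda$ and
$$(\vartheta^\mu)^{\kappa\lambda}:=\tfrac12\left(X^\kappa U^{\lambda\mu}+X^\lambda U^{\kappa\mu}-X^\mu U^{\kappa\lambda}\right)-U^{\mu r}U^{\kappa\lambda}+\delta^\mu_rU^{\kappa r}U^{\lambda r}.$$

\begin{Lemma}\label{red}
We have $\zeta^a=2A^a+\Tr\vartheta^a$ and $\zeta^r=\varphi+\Tr\vartheta^r$. The equation
\begin{equation}
E+\tfrac12\rho\,\mathcal L_\zeta g=0 \label{redeq}
\end{equation}
is equivalent to the following system, which satisfies (S):
\begin{equation}
\begin{aligned}
L_2H^{ab}&=2\langle\vartheta^a,\vartheta^b\rangle-4A^aA^b+2A^a\zeta^b+2A^b\zeta^a,\\
L_1A^a&=2\langle\vartheta^a,\vartheta^r\rangle+U^{a\mu}\partial_\mu\varphi-2U^{r\mu}\partial_\mu A^a-2\varphi A^a+2A^a\zeta^r+2\varphi\zeta^a,\\
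L_1\varphi&=2\langle\vartheta^r,\vartheta^r\rangle-2U^{r\mu}\partial_\mu\varphi-2\varphi^2+4\varphi\zeta^r.
\end{aligned}\label{HAphi}
\end{equation}
For every admissible pair, $\zeta^a\in\cH^2$ and $\zeta^r\in\cH^2+(\tr b)\,\rho\log\rho\;C^\infty$.
\end{Lemma}

\begin{proof}[Proof of Lemma \ref{red}]
We insert (\ref{adm}) in the formula
$$2\nabla^\kappa\nabla^\lambda y^\mu=\rho\left(X^\kappa g^{\lambda\mu}+X^\lambda g^{\kappa\mu}-X^\mu g^{\kappa\lambda}\right)$$
and use $X^\mu\rho=2g^{\mu r}$. Identifying tensors by means of $g$, we find
\begin{equation}
\nabla^2x^a=dr\otimes dx^a+dx^a\otimes dr+\rho^2\vartheta^a,\qquad\nabla^2r=dr\otimes dr-g+\rho^2\vartheta^r. \label{hess}
\end{equation}
The traces give $\zeta$. The products of these Hessians are
\begin{align*}
\nabla^2x^a\cdot\nabla^2x^b&=\rho^2\langle\vartheta^a,\vartheta^b\rangle+2\rho X^rg^{ab}-2g^{rr}g^{ab}-2\rho^2A^aA^b,\\
\nabla^2x^a\cdot\nabla^2r&=\rho^2\langle\vartheta^a,\vartheta^r\rangle+\rho X^rg^{ar}+\tfrac12\rho X^ag^{rr}-\rho\zeta^a-2\rho^2\varphi A^a,\\
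\nabla^2r\cdot\nabla^2r&=\rho^2\langle\vartheta^r,\vartheta^r\rangle+\rho X^rg^{rr}+4-2\rho\zeta^r-\rho^2\varphi^2.
\end{align*}
The Bochner formula for $g^{\mu\nu}=\nabla y^\mu\cdot\nabla y^\nu$ reads
$$\left(E+\tfrac12\rho\mathcal L_\zeta g\right)^{\mu\nu}=\tfrac12\rho L_2g^{\mu\nu}+4g^{\mu\nu}-\nabla^2y^\mu\cdot\nabla^2y^\nu-\rho(g^{r\mu}\zeta^\nu+g^{r\nu}\zeta^\mu).$$
Moreover $L_2(\rho u)=-4u+\rho(L_0u+4U^{r\mu}\partial_\mu u+4\varphi u)$. After substitution, the terms of order $1$ and $\rho$ cancel, and the division by $\rho^2/2$ gives (\ref{HAphi}).

By (\ref{gbar}), only the components $(\vartheta^\mu)^{cd}$ contribute to $\Tr$ and $\langle\cdot,\cdot\rangle$ at $\rho=0$. There $(\vartheta^a)^{cd}$ depends only on $U$ and $\partial_xH$, and $(\vartheta^r)^{cd}$ only on $U,\partial_xU,H'$. This proves (S). Finally, all the components of $\vartheta^\mu$ are in $\cH^1$, while $(\vartheta^a)^{cd}$ and $(\vartheta^r)^{cd}+(H^{cd})'$ are in $\cH^2$. Since $\rho\cH^1\subset\cH^2$, the last assertion follows.
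\end{proof}

Next we put the boundary condition in the form (\ref{sys}). We introduce an unknown $j$, which will be equal to $J$, and we replace (\ref{bc}) and (\ref{trace}) by
\begin{align}
&T+2\alpha_0b-\alpha_1(p-(\tr p)h)+\alpha_2h+\beta\left(\nabla^2j-(\Box_hj)h-2jp+\tfrac12j^2h\right)=0,\label{B1}\\
&3\beta\,\Box_hj=\tfrac14\left(|p|^2-(\tr p)^2\right)+3\alpha_1\tr p+4\alpha_2+2\beta j(j-\tr p).\label{B2}
\end{align}
Let $\UU=(H,A,\varphi,\sigma,\theta,j)$, where $\theta$ is now an independent unknown in the formulae of Lemma \ref{normal}. Since $H''=2H_2+(2\log\rho+3)H_\ell$ modulo $\rho\cH^0$, equation (\ref{B1}) is a boundary condition of the form (\ref{sys}), with
$$c_0=\tfrac32-2\alpha_0.$$
Since $\beta\neq0$, equation (\ref{B2}) has the form $H^{ab}\partial_a\partial_bj=\Xi(\UU,\partial_x\UU,H')$.

To find an equation for $\sigma$, let $\tilde r=r+\omega$ be a normal coordinate. We have $\Box_g\tilde r+4=\rho(\zeta(\tilde r)+L_2\omega)$. By Lemma \ref{red} in normal coordinates, the left side is $-\rho e^{2\sigma}\tr p+o(\rho)$. By (\ref{chg}), $-4\omega'|_0=U(d\tilde r,d\tilde r)|_0$. Hence on the boundary, when $\theta=d\sigma$,
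\begin{equation}
e^{2\sigma}(j-\tr p)=\zeta(\tilde r)+H^{ab}\partial_a\partial_b\sigma-\Psi, \label{sig}
\end{equation}
where $\Psi:=-e^{2\sigma}j-\varphi-2A\cdot\theta-H(\theta,\theta)$. We extend $\sigma,\theta,j$ into the bulk by the equations
\begin{equation}
L_1\sigma=\Psi+e_\sigma,\qquad L_1\theta_a=\partial_a\Psi-\partial_aH^{cd}\,\partial_c\theta_d+e_a,\qquad L_1j=\Xi+e_j, \label{aux}
\end{equation}
where $e\in\rho\cH^0$ will be chosen later. For $u\in\cH^2$ we have $(L_1u)|_0=(H^{ab}\partial_a\partial_bu)|_0$. So the traces of (\ref{aux}) form a system of wave equations on the boundary, which does not involve $e$.

We call (\ref{HAphi}), (\ref{B1}), (\ref{aux}) the {\it reduced problem}. It has the form (\ref{sys}) and satisfies (S). If $(g,h)$ solves (\ref{ein}), (\ref{bc}) and $\zeta=0$, then by (\ref{shell}) and (\ref{sig}), $U$ and $(\sigma,d\sigma,J)$ satisfy (\ref{HAphi}), (\ref{B1}) and the traces of (\ref{aux}). The same holds up to flat errors. The converse is the main result of this section.

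\begin{Proposition}\label{prop}
Let $\UU$ be a regular solution of the reduced problem in $\Gamma$, such that $\zeta$ and $(\theta-\partial_x\sigma)|_0$ are flat. Then, in $\Gamma$ near the origin, $\zeta=0$ and the pair $(g,h)$ solves (\ref{ein}) and (\ref{bc}).
\end{Proposition}

\begin{proof}[Proof of Proposition \ref{prop}]
On the boundary, $\epsilon_a=\theta_a-\partial_a\sigma$ solves $H^{cd}\partial_c\partial_d\epsilon_a=-\partial_aH^{cd}\partial_c\epsilon_d$, so $\theta=d\sigma$. Therefore (\ref{B1}) and (\ref{B2}) hold for the tensors $p,h_2,b$ of $(g,h)$. Comparing the trace of (\ref{B1}) with (\ref{B2}), we obtain
\begin{equation}
\tr h_2-\tfrac14|p|^2+2\alpha_0\tr b=0. \label{trh}
\end{equation}

We pass to normal coordinates, which we denote again by $(x,\rho)$. The old $\rho$ becomes $q\rho$ with $q$ smooth and positive. We keep the notation $\zeta$ for the same vector field, extended by zero outside $\Gamma$, and we call $\eta$ the gauge vector of the new coordinates. Then $\zeta^a,\eta^a\in\cH^2$ and $\zeta^r,\eta^r\in\cH^1$. With $\pi:=\mathcal L_\zeta g$, (\ref{redeq}) and (\ref{sig}) give in $\Gamma$
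\begin{equation}
E=-\tfrac12q\rho\,\pi,\qquad j-\tr p=(q\zeta^r)|_0. \label{Epi}
\end{equation}
We have $\pi^{\mu\nu}=\rho\,\varpi^{\mu\nu}$, where
$$\varpi^{\mu\nu}=X^\mu\zeta^\nu+X^\nu\zeta^\mu-\zeta(U^{\mu\nu})-2\zeta^rU^{\mu\nu}.$$
We still take the norms over the old domains $\Omega_\tau$. A smooth change of coordinates replaces $\|\cdot\|_{k,m}$ by an equivalent norm and $\cK_c$ by a space of the same type. The new $L_0$ is a positive multiple of an operator to which Lemma \ref{base} applies in the old coordinates. So (\ref{est}) and (\ref{L0}) remain valid. We shall prove $\mathcal N\preceq\mathcal N$ for
$$\mathcal N:=\sum_a\|\zeta^a\|_{2,3}+\|\zeta^r\|_{1,3}.$$

{\it The equations for $\zeta$.} By the Bianchi identity, $q\rho(\pi-\frac12g\tr_g\pi)$ is divergence free. For any vector field,
$$\dv_g\left(\pi-\tfrac12g\tr_g\pi\right)^\nu=\Box_g(\zeta^\nu)-\pi\cdot\nabla^2y^\nu-\zeta(\Box_gy^\nu).$$
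Using (\ref{zeta}) and (\ref{hess}), and dividing by $q\rho^2$, we get
\begin{equation}
\begin{split}
L_2\zeta^\nu+\delta^\nu_r\varpi^{rr}={}&[\zeta,\eta]^\nu+2\zeta^r\eta^\nu+\langle\varpi,\vartheta^\nu\rangle\\
&+\left(U^{r\nu}+\tfrac12X^\nu\log q\right)\Tr\varpi-\varpi^{\mu\nu}\partial_\mu\log q.
\end{split}\label{bian}
\end{equation}
Let $Z=(\zeta^\mu,\partial_\nu\zeta^\mu,(\zeta^a)')$, so that $\|Z\|_{1,2}\leq C\mathcal N$. The components of $\varpi$ are combinations of $Z$ with coefficients in $\cH^2$, except for the term $4(\zeta^r)'$ in $\varpi^{rr}$. On the right side of (\ref{bian}) this term always comes with a factor $\rho$, and on the left side it changes $L_2$ into $L_1$. Hence
\begin{equation}
\|L_1\zeta^r\|_{1,2}\leq C\mathcal N. \label{z1}
\end{equation}
For $\nu=a$, we write $\equiv$ for the equality modulo the combinations of $\zeta^b,\partial_\mu\zeta^b$ with coefficients in $\cH^2$, and of $Z$ with coefficients in $\rho\cH^1$. Such terms are bounded by $C\mathcal N$ in $\|\cdot\|_{2,2}$. Since $A|_0=0$, (\ref{gbar}) and Lemma \ref{red} give
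$$[\zeta,\eta]^a\equiv0,\qquad\varpi^{ab}\equiv-2\zeta^rH^{ab},$$
$$\Tr\varpi\equiv4\rho(\zeta^r)'-8\zeta^r,\qquad\langle\varpi,\vartheta^a\rangle\equiv-2\zeta^r\eta^a.$$
Therefore $L_2\zeta^a\equiv2H^{ab}\partial_b\log q\,\left(\rho(\zeta^r)'-\zeta^r\right)$. The function $\zeta^r$ need not be in $\cH^2$, but this combination is, because its derivative is $\rho(\zeta^r)''=\frac14(L_1-Q)\zeta^r$. With (\ref{z1}) we conclude that
\begin{equation}
\|L_2\zeta^a\|_{2,2}\leq C\mathcal N. \label{z2}
\end{equation}

{\it The boundary conditions for $\zeta$.} By (\ref{Err}), (\ref{S}), (\ref{trh}) and (\ref{Epi}), we have modulo $\rho\cH^0$
$$q(\zeta^r)'=\tr S'+\tfrac12\tr S^2=2(\log\rho+c_0)\tr b.$$
Thus $(\zeta^r)'\in\cK_{c_0}$. In the same way, (\ref{Era}) and (\ref{Eab}) give
\begin{align}
&\mathcal M_a=-q\left((h_\rho)_{ab}(\zeta^b)'+\tfrac12\partial_a\zeta^r\right)+\rho^2\cH^0,\label{Mz}\\
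&\Ric(h)-2p-(\tr p)h=-\tfrac12q\left(\mathcal L_{\zeta^a\partial_a}h-2\zeta^rh\right)\big|_0.\label{Rz}
\end{align}
Differentiating the definition of $\mathcal M$, including the Christoffel symbols, we find the identity
$$\mathcal M'=\dv\left(S'+\tfrac12S\tr S\right)-d\left(\tr S'+\tfrac14(\tr S)^2+\tfrac14\tr S^2\right)-\tfrac12(\tr S)\mathcal M.$$
By (\ref{T}), (\ref{S}) and (\ref{trh}), it becomes modulo $\rho\cH^0$
\begin{equation}
\mathcal M'=2(\log\rho+c_0)\dv(b-(\tr b)h)+2\dv(T+2\alpha_0b)+\tfrac12(\tr p)\mathcal M|_0. \label{Mp}
\end{equation}
On the other hand, the divergence of (\ref{B1}) is
$$\dv(T+2\alpha_0b)=-\alpha_1\mathcal M|_0-\beta\left(\Ric(h)-2p-jh\right)\nabla j+2\beta j\,(\dv p-dj),$$
and $\dv p-dj=-\mathcal M|_0-d(j-\tr p)$. By (\ref{Epi}), (\ref{Mz}), (\ref{Rz}), the last two terms of (\ref{Mp}) are therefore linear combinations of the traces of $\zeta^\mu,\partial_x\zeta^\mu,(\zeta^b)'$. We differentiate (\ref{Mz}) in $\rho$ and use $\partial_a(\zeta^r)'\in\cK_{c_0}$. The result is
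$$(\zeta^a)''-\phi^a\in\cK_{c_0},$$
where $\phi^a\in\cH^1_\Gamma$ is a linear combination of $\zeta^\mu,\partial_x\zeta^\mu,(\zeta^b)'$ whose coefficients are smooth functions of $x$. By (\ref{L0}), (\ref{z1}) and (\ref{z2}), $\|L_0\phi^a\|_0\leq C\mathcal N$.

Now (\ref{est}) with $m=3$ gives $\mathcal N\preceq\mathcal N$, so $\zeta=0$. Then $E=0$, $p=P$, $j=J$, and (\ref{B1}) is (\ref{bc}).
\end{proof}

\section{Nonlinear dynamics in $AdS^5$}

Let $\Sigma$ be a 4-dimensional manifold with boundary, compact or not, which we identify with $\{t=0\}$ in $M=\RR_t\times\Sigma$. We consider admissible pairs defined near $\Sigma$, for which $\Sigma$ and $\partial\Sigma$ are space-like. A {\it solution} is such a pair that satisfies (\ref{ein}) and (\ref{bc}). The constants $\alpha_j$ are arbitrary and $\beta\neq0$. We first show that every formal power series solution in $t$ is realized.

\begin{Theorem}\label{formal}
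Let $(\mathring g,\mathring h)$ satisfy (\ref{ein}) and (\ref{bc}) up to flat errors. Then there is a solution $(g,h)$ in a neighbourhood of $\Sigma$ in $M$, such that $g-\mathring g$ and $h-\mathring h$ are flat. Two such solutions are related near $\Sigma$ by an admissible diffeomorphism that is the identity up to a flat term.
\end{Theorem}

\begin{proof}[Proof of Theorem \ref{formal}]
We begin near a point of $\partial\Sigma$.

{\it The gauge.} Let $\mathcal D:=\rho^{-1}\Box_{\mathring g}=L_2+\zeta^\mu\partial_\mu$. We claim that for $f\in\cH^2$ there is $u\in\cH^3$ such that $\mathcal Du-f$ is flat, and $u,\partial_xu,u'$ vanish on $\partial\Sigma$. We first take $u=u_0(x)+\rho u_1(x)$. The first two Taylor coefficients in $\rho$ of $\mathcal Du=f$ form a triangular system of wave equations for $(u_0,u_1)$. We solve it with zero Cauchy data, and the error is then in $\rho^2\cH^0$. An error $\varepsilon\in\rho^n\cH^0$, $n\geq2$, is corrected by the solution $v\in\rho^{n+1}\cH^0$ of $4\rho^2(v'/\rho)'=-\varepsilon$, given by (b). The new error is in $\rho^{n+1}\cH^0$. After an asymptotic summation the error is smooth and $O(\rho^\infty)$. Since $\Sigma$ is not characteristic, this last error is removed, up to a flat term, by a Taylor series in $t$ whose coefficients are $O(\rho^\infty)$. The Borel lemma proves the claim.

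Now we choose smooth coordinates $y$, centred at our point, in which $H$ is the Minkowski matrix at the origin and $\Sigma=\{t=|\xx|^2+\rho\}$. By Lemma \ref{red} and (\ref{shell}), $\zeta^\mu$ belongs to $\cH^2$ up to a flat term. The claim gives admissible coordinates $y^\mu+u^\mu$ whose gauge vector is flat. Since $u^\mu=O(\rho^2)$ on $\Sigma$, the future of $\Sigma$ has the form (\ref{par}) in these coordinates, which we use from now on.

{\it Existence.} We form $\mathring\UU$ with $\mathring U$ and the functions $\mathring\sigma,d\mathring\sigma,J(\mathring h)$, extended independently of $\rho$. It satisfies (\ref{HAphi}), (\ref{B1}) and the traces of (\ref{aux}) up to flat errors. So we can choose $e\in\rho\cH^0$ such that (\ref{aux}) holds up to flat errors. Theorem \ref{quasi} and Proposition \ref{prop} give a solution in $\Gamma$.

{\it Uniqueness.} Let $(g,h)$ be any solution as in the statement. Its gauge vector is flat, and it belongs to $\cH^2$ since $\tr b=0$. By Proposition \ref{lin} with $k=2$, $\cK=\cH^1$, and an iteration on the first order term, there is $u^\mu\in\cH^3_\Gamma$ such that
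$$\rho^{-1}\Box_gu^\mu=-\mathbf 1_\Gamma\zeta^\mu.$$
After the admissible diffeomorphism $y\mapsto y+u$ we have $\zeta=0$ in $\Gamma$. With this $U$ given, the last assertion of Theorem \ref{quasi} provides a solution $(\sigma,\theta,j)$ of (\ref{aux}), for the same $e$. Its trace solves the same semilinear wave system on the boundary, with the same data, as the functions $(\sigma,d\sigma,J)$ attached to $h$. So they coincide. We have obtained a regular solution of the reduced problem, and it is unique by Theorem \ref{quasi}.

{\it Gluing.} The past of $\Sigma$ is treated in the same way. The two halves of the solution, or of the diffeomorphism, join because the corrections are flat. Near an interior point of $\Sigma$, the statement is the theorem of Choquet-Bruhat \cite{CB}: in Gaussian coordinates, the Taylor series of an Einstein metric is determined by its Cauchy data. An isometry is determined by its 1-jet at a point, so the local isometries agree on the overlaps. This proves the uniqueness along $\Sigma$.

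For the existence, we cover $\Sigma$ by a locally finite family of compact sets $\Sigma_n$, each in a chart that carries a local solution. Suppose a solution is known near $\Sigma_1\cup\dots\cup\Sigma_{n-1}$. Near the intersection of this set with $\Sigma_n$, it is related to the $n$-th local solution by an isometry $y+u$ with $u$ flat. By cutting off $u$, we extend this map to an admissible diffeomorphism near $\Sigma_n$, and we pull back the $n$-th solution. The two solutions now agree near the intersection, so they define a solution near the union. The process is locally finite, and it gives a solution near $\Sigma$.
\end{proof}

It remains to express this result in terms of Cauchy data. We fix a collar $(\xx,\rho)$ of $\partial\Sigma$. A pair is {\it in standard form} if
$$h=-dt^2+h_{ij}(t,\xx)dx^idx^j,\qquad\sigma=0,\qquad A,\varphi=O(\rho^\infty).$$
Every admissible pair can be put in this form near any space-like hypersurface of $\partial M$. Indeed we take Gaussian coordinates for $h$, and then normal coordinates. If $A,\varphi\in\rho^n\cH^0$, $n\geq2$, then by (\ref{chg}) the change
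$$\tilde x=\exp_x\Big(-\tfrac12\int_0^\rho A\Big),\qquad\omega=-\tfrac14\int_0^\rho\varphi$$
puts them in $\rho^{n+1}\cH^0$, and we conclude by an asymptotic summation.

The {\it Cauchy data} of a pair in standard form are the metric $\gamma$ and the second fundamental form $K$ induced by $g$ on the interior of $\Sigma$, together with $\partial_t^ih|_{t=0}$, $0\leq i\leq3$.

We recall a theorem of Fefferman and Graham (\cite{FG}, Chapters 3 and 4; see \cite{HSS} for the expression of $T$). Let $h$ be a Lorentzian metric in dimension four, and let $T$ be a symmetric divergence free tensor with $\tr T=\frac14(|P|^2-J^2)$. Then there is a unique formal series
$$h_\rho=\sum_{0\leq2l\leq i}h_{i,l}\,\rho^i\log^l\rho,$$
with leading term $h$ and stress tensor $T$, for which (\ref{fg}) solves (\ref{ein}). If $h$ solves (\ref{trace}), the tensor $T$ that is read off from (\ref{bc}) has these two properties. We denote by $g[h]$ an asymptotic sum of the corresponding series. The recursion given by (\ref{Err}) and (\ref{Eab}) shows that $h_{i,l}$ contains at most $2i$ derivatives of $h$.

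We say that data $(\gamma,K,(\partial_t^ih|_{t=0})_{i\leq3})$ are {\it compatible} if the two following conditions hold.

\smallskip
(C1) $R(\gamma)-|K|^2+(\tr K)^2=-12$ and $\dv K-d\tr K=0$ in the interior of $\Sigma$.

(C2) There is a solution $\mathring h=-dt^2+\mathring h_{ij}dx^idx^j$ of the scalar equation (\ref{trace}) near $t=0$, with the given derivatives of order $\leq3$, such that $(\gamma,K)$ differs by $O(\rho^\infty)$ from the data induced by $g[\mathring h]$.

\smallskip
We can now state the main result.

\begin{Theorem}\label{main}
Let $\alpha_0,\alpha_1,\alpha_2\in\RR$ and $\beta\neq0$. Smooth data on $\Sigma$ are the Cauchy data of a solution of (\ref{ein}), (\ref{bc}) in standard form, defined in a neighbourhood of $\Sigma$ in $M$, if and only if they are compatible. If $(g,h)$ and $(\tilde g,\tilde h)$ are two such solutions with the same data, there is an admissible diffeomorphism $\Theta$ between neighbourhoods of $\Sigma$, equal to the identity on $\Sigma$, such that $\Theta^*\tilde g=g$ and $\Theta^*\tilde h=h$.
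\end{Theorem}

\begin{proof}[Proof of Theorem \ref{main}]
{\it Necessity.} Let $(g,h)$ be a solution in standard form. Then (C1) and (\ref{trace}) hold, and it suffices to prove
\begin{equation}
g=g[h]+O(\rho^\infty). \label{gh}
\end{equation}
We write $\Delta$ for the differences between the quantities attached to these two metrics. Equation (\ref{Eab}) determines $p$ and $b$ in terms of $h$, and (\ref{bc}) determines $h_2$. So $\Delta h_\rho\in\rho^3\cH^0$. Suppose $\Delta h_\rho\in\rho^n\cH^0$ with $n\geq3$, so that $\Delta S\in\rho^{n-1}\cH^0$. By (\ref{Err}), $\tr\Delta S\in\rho^n\cH^0$. Then by (\ref{Eab}), $(\Delta S/\rho)'\in\rho^{n-2}\cH^0$. Hence $\Delta S\in\rho^n\cH^0$ and $\Delta h_\rho\in\rho^{n+1}\cH^0$. This proves (\ref{gh}).

\smallskip
{\it Existence.} We choose a lapse and a shift that coincide near the boundary with those of $g[\mathring h]$. The spatial components of (\ref{ein}) determine a Taylor series in $t$ from $(\gamma,K)$. By (C1) and the Bianchi identity, this series solves all of (\ref{ein}). Its coefficients are smooth functions of the jets of the data, of the lapse and of the shift, with at most a power growth in $1/\rho$. By (C2) they differ by $O(\rho^\infty)$ from those of $g[\mathring h]$. The Borel lemma gives a metric $\mathring g=g[\mathring h]+O(\rho^\infty)$ with this Taylor series, and Theorem \ref{formal} applies to $(\mathring g,\mathring h)$. The solution is in standard form up to flat terms. So it is put in standard form by a diffeomorphism that is the identity up to a flat term, and this does not change the data.

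\smallskip
{\it Uniqueness.} We first show that $h-\tilde h$ is flat. Suppose that $h-\tilde h=t^m\varkappa+O(t^{m+1})$, where $m\geq4$ and $\varkappa$ is a tensor on $\partial\Sigma$. The coefficient of $t^{m-4}$ in (\ref{trace}) gives $\beta\tr\varkappa=0$.

We give the weights $1,2,0$ to $t,\rho,\log\rho$. By (\ref{gh}), and because $h_{i,l}$ contains at most $2i$ derivatives, the expansion of $h_\rho-\tilde h_\rho$ in these variables has weight at least $m$. Let $u=\sum u_{i,l}\,\rho^i\log^l\rho$ be the spatial trace-free part of its component of weight $m$. The terms of weight $m-2$ in (\ref{Eab}) give
$$4\rho u''-4u'=\partial_t^2u,\qquad u_{0,0}=t^m\varkappa.$$
Therefore $u_{i,l}=0$ for $l\geq2$, and
$$-4u_{1,0}=\partial_t^2u_{0,0},\qquad8u_{2,1}=\partial_t^2u_{1,0},\qquad4i(i-2)u_{i,1}=\partial_t^2u_{i-1,1}\quad(i\geq3).$$
So $u_{i,1}$ is a non zero multiple of $t^{m-2i}\varkappa$ for $2\leq i\leq m/2$. Now $\gamma=\tilde\gamma$ implies $u|_{t=0}=0$. The differences of the components $(h_\rho)_{0a}$, which determine the lapse and the shift, have weight at least $m$, whereas $\partial_tu$ has weight $m-1$. So $K=\tilde K$ implies $\partial_tu|_{t=0}=0$. Taking for $i$ the integer part of $m/2$, we get $\varkappa=0$. Hence $h-\tilde h$ is flat.

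By (\ref{gh}), all the Taylor coefficients in $t$ of $g-\tilde g$ are now $O(\rho^\infty)$. In the interior, consider the map that identifies the Gaussian coordinates of $g$ and $\tilde g$ based on $\Sigma$. It is an isometry to infinite order on $\Sigma$. Its Taylor coefficients in $t$ are smooth functions of the jets of the two metrics, with at most a power growth, and they reduce to those of the identity when these jets coincide. So they differ from those of the identity by $O(\rho^\infty)$. By the Borel lemma, there is a smooth diffeomorphism $\Theta_0=\mathrm{Id}+O(\rho^\infty)$, fixing $\Sigma$, such that $\Theta_0^*\tilde g-g$ is flat. We conclude by Theorem \ref{formal}.
\end{proof}

We close with some comments. The proof shows how the boundary metric is stored in the bulk data: its time derivatives of order at least four are read from the logarithmic terms of $(\gamma,K)$. Condition (C2) restricts only the expansion of the data at infinity. It leaves the conformal class of $\mathring h$ free, since (\ref{trace}) is a hyperbolic equation for the conformal factor. We have not studied the constraint equations under this condition in general. When $\mathring h$ is analytic, the Fefferman--Graham series converges \cite{Ki} and provides compatible data without symmetry on a collar. Any deformation that preserves (C1) and is $O(\rho^\infty)$ gives other compatible data.

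The lifespan in Theorem \ref{quasi} depends on finitely many seminorms. It does not shrink when a small perturbation is supported closer and closer to $\rho=0$. Thus the solutions that we construct describe the reflection of a gravitational wave at infinity, together with its effect on the metric $h$.

As for Bachelot's question, nonlinear consistency does not select the Dirichlet condition. Each of his conditions that admits the massless graviton, {\it i.e.} with $\alpha_2=0$, is the linearization on the tensor modes of a boundary condition for which the Einstein equations have a unique local dynamics. The constant $\alpha_1$ is the ratio of the Newton constants of the bulk and of the boundary. The constant $\alpha_2$ becomes a cosmological term, for which the flat boundary is no longer a solution.

Two problems are left open. When $\beta=0$, equation (\ref{trace}) is fully nonlinear and its characteristic cone is in general not the light cone of $h$, so our proof does not apply. Moreover our result is local in time, and we make no claim of stability. The linearized equations have growing modes in whole regions of the parameters \cite{GKNN}, and Theorem \ref{main} makes their nonlinear fate a well defined question.

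\begin{thebibliography}{99}

\bibitem{Ba} A. Bachelot, New dynamics in the Anti-de Sitter universe $AdS^5$, {\it Comm. Math. Phys.} 320 (2013), 723--759.

\bibitem{BF} P. Breitenlohner, D. Z. Freedman, Stability in gauged extended supergravity, {\it Ann. Physics} 144 (1982), 249--281.

\bibitem{CB} Y. Choquet-Bruhat (Four\`es-Bruhat), Th\'eor\`eme d'existence pour certains syst\`emes d'\'equations aux d\'eriv\'ees partielles non lin\'eaires, {\it Acta Math.} 88 (1952), 141--225.

\bibitem{CM} G. Comp\`ere, D. Marolf, Setting the boundary free in AdS/CFT, {\it Class. Quantum Grav.} 25 (2008), 195014.

\bibitem{ESMC} C. Ecker, W. van der Schee, D. Mateos, J. Casalderrey-Solana, Holographic evolution with dynamical boundary gravity, arXiv:2109.10355.

\bibitem{EK} A. Enciso, N. Kamran, Lorentzian Einstein metrics with prescribed conformal infinity, {\it J. Differential Geom.} 112 (2019), 505--554.

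\bibitem{FG} C. Fefferman, C. R. Graham, {\it The ambient metric}, Ann. of Math. Studies 178, Princeton University Press, 2012.

\bibitem{Fr} H. Friedrich, Einstein equations and conformal structure: existence of anti-de Sitter-type space-times, {\it J. Geom. Phys.} 17 (1995), 125--184.

\bibitem{GMMPS} S. Galanda, P. Meda, S. Murro, N. Pinamonti, G. Schmid, The semiclassical Einstein-Klein-Gordon system: asymptotic analysis of Minkowski spacetime, arXiv:2604.01047.

\bibitem{GKNN} J. K. Ghosh, E. Kiritsis, F. Nitti, V. Nourry, Quantum (in)stability of maximally symmetric space-times, arXiv:2303.11091.

\bibitem{HSS} S. de Haro, K. Skenderis, S. N. Solodukhin, Holographic reconstruction of spacetime and renormalization in the AdS/CFT correspondence, {\it Comm. Math. Phys.} 217 (2001), 595--622.

\bibitem{HHR} S. W. Hawking, T. Hertog, H. S. Reall, Trace anomaly driven inflation, {\it Phys. Rev. D} 63 (2001), 083504.

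\bibitem{Ik} M. Ikawa, Mixed problems for hyperbolic equations of second order, {\it J. Math. Soc. Japan} 20 (1968), 580--608.

\bibitem{IW} A. Ishibashi, R. M. Wald, Dynamics in non-globally-hyperbolic static spacetimes III: anti-de Sitter spacetime, {\it Class. Quantum Grav.} 21 (2004), 2981--3013.

\bibitem{JKMS} B. A. Ju\'arez-Aubry, B. S. Kay, T. Miramontes, D. Sudarsky, On the initial value problem for semiclassical gravity without and with quantum state collapses, arXiv:2205.11671.

\bibitem{Ka} W. Kami\'nski, Well-posedness of the ambient metric equations and stability of even dimensional asymptotically de Sitter spacetimes, arXiv:2108.08085.

\bibitem{Ki} S. Kichenassamy, On a conjecture of Fefferman and Graham, {\it Adv. Math.} 184 (2004), 268--288.

\bibitem{MPS} P. Meda, N. Pinamonti, D. Siemssen, Existence and uniqueness of solutions of the semiclassical Einstein equation in cosmological models, {\it Ann. Henri Poincar\'e} 22 (2021), 3965--4015.

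\bibitem{No} D. R. Noakes, The initial value formulation of higher derivative gravity, {\it J. Math. Phys.} 24 (1983), 1846--1850.

\bibitem{So} L. Sou\^etre, Geometric reflective boundary conditions for asymptotically Anti-de Sitter spaces, arXiv:2507.20661.

\bibitem{WW} R. M. Wald, X. Wang, Alternative boundary conditions in asymptotically Anti-de Sitter spacetimes, arXiv:2609.10805.

\bibitem{Wa} C. M. Warnick, The massive wave equation in asymptotically AdS spacetimes, {\it Comm. Math. Phys.} 321 (2013), 85--111.

\end{thebibliography}

\end{document}
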